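# The moduli space of hyperelliptic curves is rational in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the coarse moduli space of hyperelliptic curves of genus $g$ is rational over every field, for every $g\ge 2$. Over the complex numbers this is a theorem of Katsylo and Bogomolov. Most of the work concerns the characteristics $p\le 2g+2$, where the space of binary forms is usually a reducible representation and the classical covariants degenerate.

&nbsp;

Let $H_g$ be the coarse moduli space of hyperelliptic curves of genus $g\ge2$ over a field $k$ of characteristic $p\ge 0$. It is a unirational variety of dimension $2g-1$. If $p\neq2$, it is the quotient by $\mathrm{PGL}_2$ of the space of separable binary forms of degree $2g+2$, taken up to scalars (see [AV]). Its rationality is then the classical question whether the field of invariants of such a form is purely transcendental.

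Over $\mathbb C$ the answer is known. Katsylo proved rationality for $g\geq15$ [K1] and then for $g\ne4$ [K2], and the result was completed by Bogomolov and Katsylo ([BK], [Bo]; see [Bö] for a survey). Spreading out gives rationality over $\overline{\mathbb F}_p$ for $p$ outside an unspecified finite set depending on $g$, which says nothing about a given prime. To our knowledge, the only genus settled in all characteristics is $g=2$, where rationality follows from Igusa's description of the moduli scheme [Ig]. We prove the general statement.

**Main Theorem.** *For every field $k$ and every $g\ge2$, the variety $H_g$ is rational over $k$.*

By Igusa's theorem we may assume $g\ge3$. Write $V_n$ for the space of binary forms of degree $n$ and $X_n=\mathbb P(V_n)/\mathrm{PGL}_2$. There are two statements to prove:

- If $p\ne2$, then $X_n$ is rational for every even $n\ge8$ (Theorems 2.4, 3.1 and 4.1).
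- If $p=2$, then $H_g$ is rational for every $g\geq 3$ (Theorem 5.1).

From the complex theory we take the no-name lemma of [BK], and Katsylo's strategy of cutting a slice with a covariant and projecting it from a linear subspace. When $p\le n$ this strategy can fail, because the covariant may factor through a very small quotient of $V_n$. Our observation is that the quotients of $V_n$ can then be used in its place. For the pairs $(n,p)$ that they do not cover, we determine exactly which coefficients of the covariant survive modulo $p$, and show that enough of them do. The birational maps obtained depend on $p$. We do not treat forms of odd degree, nor binary forms in characteristic 2, since they play no role for $H_g$.

Section 1 collects general lemmas. Section 2 exploits the quotients of $V_n$ and reduces the problem to three families of pairs $(n,p)$. These are settled in Sections 3 and 4. Section 5 deals with characteristic 2.

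*Conventions.* It is enough to treat prime fields. Varieties are geometrically integral, and general points are geometric points. The symbol $\sim$ means birational equivalence over $k$, and $X/H$ is any model of the field $k(X)^H$. An action is *generically free* if the scheme-theoretic stabilizers are trivial on a dense open set.

We put $G=\mathrm{PGL}_2$, with diagonal torus $T$ and normalizer $N=T\rtimes\langle w\rangle$, where $w$ exchanges $x$ and $y$. The monomial $x^{n-i}y^i$ has *weight* $n-2i$. For even $n$, we make $V_n$ a $G$-module by twisting with a power of the determinant.

## 1. Preliminaries on quotients by $\mathrm{PGL}_2$

The methods of this section are standard. We include proofs because we need them over prime fields and for groups whose order may be divisible by $p$.

Let $H$ be a smooth linear algebraic group. We call an equivariant morphism $X\to B$ a *linear fibration* if it is the projective bundle of an $H$-linearized vector bundle, or an equivariant torsor under such a vector bundle.

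**Lemma 1.1 (no-name lemma).** *If $X\to B$ is a linear fibration of relative dimension $r$ and $H$ acts generically freely on $B$, then $X/H\sim B/H\times\mathbb A^r$.*

**Proof.** After shrinking $B$, the map $B\to B/H$ is an $H$-torsor ([BF], Theorem 4.7). The vector bundle and the torsor descend to $B/H$, and are trivial at its generic point. $\square$

**Lemma 1.2 (slices).** *Let $H\subset G$ be a smooth subgroup, $Z$ an $H$-variety, and $X\to G\times^HZ$ an equivariant morphism from a smooth variety. Let $Y$ be the preimage of $Z$. If $Y'\subset Y$ is open, nonempty, $H$-stable and geometrically irreducible, then $X/G\sim Y'/H$.*

**Proof.** We have $X=G\times^HY$. Hence $G\times^HY'$ is a nonempty open subset of $X$, and its field of invariants is $k(Y')^H$. $\square$

We call $Y$ the *slice*. The first example of a space $G\times^HZ$ is the open orbit $G/N\subset\mathbb P(V_2)$ of the form $xy$.

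**Lemma 1.3.** *Let $W$ be an $N$-stable subquotient of some $V_n$, with a basis of monomials. Then $\mathbb P(W)/N$ is rational. If $W$ has weights $e$ and $e+2$ for some $e>0$, then $N$ acts generically freely on $\mathbb P(W)$.*

**Proof.** We have $k(\mathbb P(W))^T=k(\Lambda)$, where $\Lambda$ is the lattice of $T$-invariant Laurent monomials of degree 0 in the coordinates. Since $w$ permutes the coordinates, it acts through an automorphism of $\Lambda$.

A $\mathbb Z/2$-lattice is a sum of trivial, sign and regular lattices. So $\mathbb P(W)/T$ is equivariantly birational to a product of copies of $\mathbb A^1$ with the trivial action, $\mathbb P^1$ with $t\mapsto 1/t$, and $\mathbb A^2$ with the exchange of coordinates. If the action is not trivial, project onto a nontrivial factor and apply Lemma 1.1 to each of the others. This proves rationality.

Now let $z_j$ be the coordinate of weight $j$. The torus $T$ acts on $z_{e+2}/z_e$ through an isomorphism $T\simeq\mathbb G_m$. Also $w$ inverts the nonconstant $T$-invariant function $(z_e/z_{-e})^{e+2}(z_{e+2}/z_{-e-2})^{-e}$. So general stabilizers are trivial. $\square$

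**Proposition 1.4.** *Let $X\to B$ be a linear fibration for $G$, of relative dimension $r\ge2$. Assume that $G$ acts generically freely on $B$ and that $B/N$ is rational. Then $X/G$ is rational.*

**Proof.** By Lemmas 1.1 and 1.2, we have $X/G\sim B/G\times\mathbb A^r$ and
$$B/G\times\mathbb A^2\sim (B\times\mathbb P(V_2))/G\sim B/N.\qquad\square$$

The second kind of slice uses the group $\mathfrak S_4$ and requires $p\ne2$. Whenever we use it, we replace $G$ by its inner form $\mathrm{SO}(q)$, where $q=X_1^2+X_2^2+X_3^2$, and each $G$-module by the corresponding twist. An inner twist does not change fields of invariants.

The rotations of the cube now form a constant subgroup $\mathfrak S_4$, in which the diagonal matrices form a Klein four-group $K$. The module $V_4$ becomes the space of ternary quadratic forms modulo $q$. Let $Z\subset\mathbb P(V_4)$ be the set of diagonal forms $\sum\lambda_iX_i^2$ with distinct $\lambda_i$. A symmetric matrix with distinct eigenvalues has three orthogonal, non-isotropic eigenlines, and in a family these form an étale cover. Therefore $G\times^{\mathfrak S_4}Z$ is an open subset of $\mathbb P(V_4)$. We call its points *regular*.

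**Lemma 1.5.** *Let $p\ne2$, and let $U$ be an $\mathfrak S_4$-module on which $K$ acts nontrivially. Then $\mathfrak S_4$ acts generically freely on $\mathbb P(U)$, with rational quotient.*

**Proof.** The sum of the nontrivial $K$-eigenspaces is a direct summand of $U$, induced from any one of them. The stabilizer of that eigenspace is dihedral of order 8 and acts on it through $(\mathbb Z/2)^2$, hence diagonally. So $U$ has a direct summand $R$ of dimension 3, on which $\mathfrak S_4$ acts by signed permutations and $K$ acts by its three nontrivial characters.

The action on $\mathbb P(R)$ is faithful. Squaring the coordinates gives $\mathbb P(R)/\mathfrak S_4\sim\mathbb P^2/\mathfrak S_3$, which is rational. Apply Lemma 1.1 to $\mathbb P(U)\dashrightarrow\mathbb P(R)$. $\square$

The last two lemmas serve to check generic freeness. They are statements over $\bar k$.

**Lemma 1.6.** *Let $B$ be a $G$-stable subvariety of the projective space of a representation. Assume that the fixed locus of every $\gamma\ne1$ in $G(\bar k)$ has codimension at least 3, and that the stabilizer of a general point in $\operatorname{Lie}G$ is zero. Then the action is generically free.*

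**Proof.** The nontrivial unipotent elements form a surface. The elements of $T\setminus\{1\}$ have only finitely many distinct fixed loci, and the conjugates of $T$ form a surface. So the union of all the fixed loci is not dense. $\square$

**Lemma 1.7.** *Let $p$ be odd and $1\le c<p$.*

*(i) The eigenspaces on $V_c$ of a nonzero element of $\operatorname{Lie}G=\mathfrak{sl}_2$ are lines.*

*(ii) Let $\gamma\in\mathrm{SL}_2(\bar k)$ be noncentral, and let $\varphi$ be an automorphism of a vector space $M$. The eigenspaces of $\gamma\otimes\varphi$ on $V_c\otimes M$ have codimension at least $\lceil c/2\rceil\dim M$.*

**Proof.** Since $c<p$, a nonzero nilpotent element or a nontrivial unipotent element has a single Jordan block on $V_c$. A nonzero semisimple element of $\mathfrak{sl}_2$ has distinct eigenvalues on $V_c$. This gives (i).

A noncentral diagonal $\gamma$ has different eigenvalues on consecutive monomials. This gives (ii) when $\dim M=1$. The general case follows by putting $\varphi$ in triangular form. $\square$

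## 2. The Frobenius filtration of the space of binary forms

In this section $p$ is odd, $n\ge8$ is even, and $n> p$. Write $n=ap+b$ with $0\le b<p$. We denote by $M^F$ the Frobenius twist of a module $M$, and identify $V_a^F$ with the forms of degree $a$ in $x^p,y^p$.

Multiplication embeds $V_b\otimes V_a^F$ in $V_n$. Its image is spanned by the monomials $x^iy^{n-i}$ such that the residue of $i$ modulo $p$ is at most $b$. If $b=p-1$, this is all of $V_n$. Otherwise, with $c=p-2-b$, there is a well-known exact sequence of $\mathrm{SL}_2$-modules
$$0\longrightarrow V_b\otimes V_a^F\longrightarrow V_n\xrightarrow{\ D\ }V_c\otimes V_{a-1}^F\longrightarrow0.\tag{1}$$

Indeed, take $D=y^{-b-1}\partial_x^{b+1}$, which sends $x^iy^{n-i}$ to $i(i-1)\cdots(i-b)\,x^{i-b-1}y^{n-i-b-1}$. It commutes with diagonal matrices and with $x\mapsto x+ty$. Replacing $i$ by $n-i\equiv b-i$ multiplies the coefficient by $(-1)^{b+1}$, so $D$ is equivariant. Its kernel and image can be read on the monomials.

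### 2.1 Linear quotients

Let $0\to U\to V_n\to W\to0$ be an exact sequence of $G$-modules with $U,W\neq 0$. Then $U$ is spanned by monomials. It contains $x^n$ and $y^n$, which span the fixed lines of the two standard unipotent subgroups. The open set $\mathbb P^\circ=\mathbb P(V_n)\setminus\mathbb P(U)$ is a torsor over $\mathbb P(W)$ under $U\otimes\mathcal O(1)$.

**Proposition 2.1.** *The variety $X_n$ is rational if $W$ is one of the following:*

*(i) $V_2$;*

*(ii) $V_4$;*

*(iii) $V_c\otimes M^F$, with $1\le c<p$ and $\lceil c/2\rceil\dim M\ge3$.*

**Proof.** (i) The $N$-slice is open in $\mathbb P(V')$, where $V'$ is the preimage of $k\cdot xy$. Apply Lemma 1.3.

(ii) The $\mathfrak S_4$-slice is open in $\mathbb P(V')$, where $V'$ is the preimage of the diagonal forms. The group $K$ acts nontrivially on $U\subset V'$, because $G(\bar k)$ acts faithfully on $U$. Apply Lemma 1.5.

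(iii) By Lemma 1.7(ii), the fixed loci in $\mathbb P(W)$ have codimension at least 3. The Lie algebra acts trivially on $M^F$, so by Lemma 1.7(i) the eigenvectors of its nonzero elements are tensors of rank one. If $\dim M\ge2$, a general tensor has larger rank. If $\dim M=1$, then $c\ge5$, while these eigenvectors sweep out at most a surface in $\mathbb P^c$. By Lemma 1.6 the action on $\mathbb P(W)$ is generically free. Since $\dim U\ge2$, we conclude by Lemma 1.3 and Proposition 1.4. $\square$

### 2.2 Two series with too small a quotient

Here $U$ and $W$ are the two ends of (1). In the next two propositions the action on $\mathbb P(W)$ is not generically free, so we project onto a larger base.

Choose subspaces $U'_\phi\subset U$, for $[\phi]\in\mathbb P(W)$, which form an equivariant subbundle $\mathcal U'$. Let $B$ be the quotient of $\mathbb P^\circ$ by the translations in $\mathcal U'\otimes\mathcal O(1)$. Both $\mathbb P^\circ\to B$ and $B\to\mathbb P(W)$ are linear fibrations. We will apply Proposition 1.4 to the first one.

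**Proposition 2.2.** *If $n=3p-3$, then $X_n$ is rational.*

**Proof.** Here $p\ge5$, $U=V_{p-3}\otimes V_2^F$ and $W=V_1\otimes V_1^F$. View these as spaces of bihomogeneous forms on $\mathbb P^1\times\mathbb P^1$, and put $U'_\phi=\phi\cdot(V_{p-4}\otimes V_1^F)$. Its dimension is $2(p-3)\ge2$. The module $W$ has weights $p-1$ and $p+1$, so $B/N$ is rational by Lemmas 1.1 and 1.3.

Let $\phi$ have rank two. Its stabilizer $S$ has trivial Lie algebra by Lemma 1.7(i), so $S$ is finite étale. The curve $\Gamma=\{\phi=0\}$ projects isomorphically onto the first factor, so $S$ acts faithfully on $\Gamma$. It therefore acts faithfully on $\mathbb P(U/U'_\phi)$, which is the complete linear system of degree $p-1$ on $\Gamma$.

This projective space is the hyperplane at infinity of the fibre of $B$ over $[\phi]$. Thus $S$ acts faithfully on that fibre, and a general point of it has trivial stabilizer. $\square$

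**Proposition 2.3.** *If $n\equiv-2\pmod p$ and $n>2p-2$, then $X_n$ is rational.*

**Proof.** Here $a$ is odd, $a\ge3$, $U=V_{p-2}\otimes V_a^F$ and $W=V_{a-1}^F$. Put $U'_\phi=V_{p-2}\otimes V_1^F\phi$, which has dimension $2(p-1)\geq 2$.

**1st step: $B/N$ is rational.** For general $\phi$ we have $V_a^F=V_1^F\phi\oplus(xy)^pV_{a-2}^F$. Let $V'\subset V_n$ be spanned by $V_{p-2}\otimes(xy)^pV_{a-2}^F$ and the monomials outside $U$. Then $\mathbb P(V')\dashrightarrow B$ is birational and $N$-equivariant. Apply Lemma 1.3.

**2nd step: the action on $B$ is generically free.** The spaces $Q_\phi=V_a^F/V_1^F\phi$ form a vector bundle $\mathcal Q$ of rank $a-1\ge2$ on $\mathbb P(W)$. The operator $D$ is linear over $k[x^p,y^p]$, and maps $V_{2p-2}$ onto $k$ with kernel $V_{p-2}\otimes V_1^F$. Hence
$$D^{-1}(k\phi)\big/V_{2p-2}\,\phi\ \simeq\ U/U'_\phi\ =\ V_{p-2}\otimes Q_\phi .$$
This gives a dominant equivariant rational map from $B$ to $B'=\mathbb P(V_{p-2}\otimes\mathcal Q)$, so it suffices to treat $B'$.

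The Lie algebra acts trivially on $\mathbb P(W)$ and on $\mathcal Q$. A general tensor has rank at least two, so it has zero stabilizer in the Lie algebra. An element $\gamma\ne1$ of $G(\bar k)$ fixes a proper closed subset of $\mathbb P(W)$. In each fibre over this subset its fixed locus has codimension at least $a-1\ge2$, by Lemma 1.7(ii). So Lemma 1.6 applies. $\square$

### 2.3 The remaining cases

**Theorem 2.4.** *Let $p\ne2$ and let $n\ge8$ be even. Then $X_n$ is rational, except possibly in the following cases:*

*(A) $p=0$ or $p>n$;*

*(B) $n=2p-2$;*

*(C) $n>p$ and $n+1=up^r$, with $r\ge1$ and $1\le u<p$.*

**Proof.** We may assume $n>p>0$. Suppose first that $b\le p-2$, and use (1). Since $n$ is even, $a$ and $c$ have opposite parities.

- If $c=0$, we are in case (B) or Proposition 2.3 applies.
- If $c\geq 1$ and $a=1$, then $c$ is 2, 4, or at least 6, and Proposition 2.1 applies.
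- If $c\ge1$ and $a\ge2$, then $\lceil c/2\rceil a\ge3$ unless $(c,a)=(1,2)$. We apply Proposition 2.1 or Proposition 2.2 accordingly.

Suppose now that $b=p-1$. Then $V_n=V_{p-1}\otimes V_a^F$ with $a$ even. If $V_a$ is not simple, let $M$ be a simple quotient of it. The weights of $M$ are even, so $M$ is trivial or has dimension at least 3. In both cases Proposition 2.1 applies to $W=V_{p-1}\otimes M^F$.

If $V_a$ is simple, it is spanned over $\bar k$ by powers of linear forms, so no $\binom ai$ is divisible by $p$. By Lucas' theorem we are in case (C). $\square$

## 3. Pencils of binary forms

**Theorem 3.1.** *In case (A), if $n\equiv2\pmod4$, then $X_n$ is rational.*

The proof passes by classical apolarity to pencils of forms of even degree $d$. Over $\mathbb C$ and for $d\ge10$, the rationality of the moduli space of such pencils is due to Shepherd-Barron [SB].

**Proof.** Write $n=2d-2$, with $d$ even and $d\geq 6$.

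**1st step: we replace forms by pencils.** Let $L\subset V_d$ be a pencil without base point. The complete intersection $k[x,y]/(L)$ is Gorenstein with socle in degree $n$. So $L\cdot V_{d-2}$ is a hyperplane in $V_n$, and $L$ is recovered as the space of $h\in V_d$ such that $hV_{d-2}$ lies in this hyperplane.

We obtain an equivariant rational map $\mathrm{Gr}(2,V_d)\dashrightarrow\mathbb P(V_n^*)$ with a rational left inverse. Both sides have dimension $n$, so the map is birational. In case (A) we have $V_n^*\simeq V_n$, whence $X_n\sim\mathrm{Gr}(2,V_d)/G$.

**2nd step: we describe an $N$-slice.** The module $V_d$ has a nondegenerate invariant symmetric form $\langle\,,\rangle$. A pencil with basis $h,h'$ determines, up to a scalar, the linear form $\xi\mapsto\langle\xi h,h'\rangle$ on $\operatorname{Lie}G$. As $(\operatorname{Lie}G)^*\simeq V_2$, this is an equivariant rational map to $\mathbb P(V_2)$. With $E=x\partial_y$, $F=y\partial_x$ and $J=x\partial_x-y\partial_y$, the slice is
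$$Y=\{\langle Eh,h'\rangle=\langle Fh,h'\rangle=0,\ \ \langle Jh,h'\rangle\ne0\}.$$

Let $W\subset V_d$ be the hyperplane spanned by the monomials of nonzero weight. Let $Y'\subset Y$ be the open set where $L\cap W$ is a line $kh$ and $Eh,Fh$ are independent. It contains the pencil with $h=x^d+y^d$ and $h'=y^d+(xy)^{d/2}$.

The map $L\mapsto L\cap W$ makes $Y'$ an open subset of the projective bundle with fibres $\mathbb P(\{Eh,Fh\}^\perp/kh)$ over an open subset of $\mathbb P(W)$. Since $W$ has weights 2 and 4, Lemmas 1.1–1.3 show that $X_n\sim\mathbb P(W)/N\times\mathbb A^{d-3}$ is rational. $\square$

## 4. The quartic covariant

The following theorem completes the proof of the Main Theorem for $p\ne2$.

**Theorem 4.1.** *Let $n=2m\ge8$. In cases (B) and (C), and in case (A) with $m$ even, $X_n$ is rational.*

**Proof.**

**1st step: we reduce the transvectant modulo $p$.** Write $f=\sum a_ix^{n-i}y^i$. Over $\mathbb Q$, the transvectant
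$$(f,f)_{n-2}=\sum_i(-1)^i\binom{n-2}{i}\,\partial_x^{n-2-i}\partial_y^if\cdot\partial_x^i\partial_y^{n-2-i}f$$
is a covariant with values in $V_4$. Its coefficient of $x^4$ is proportional to
$$Q(f)=\sum_{i=0}^{n-2}\alpha_i\,a_ia_{n-2-i},\qquad \alpha_i=(-1)^i\,\frac{(i+2)!\,(n-i)!}{\Delta},$$
where $\Delta$ is the greatest common divisor of the numerators.

Let $\Psi$ be the multiple of the transvectant whose leading coefficient is $Q$. It has integer coefficients, because $\Psi(f)(1,t)=Q(f(x,tx+y))$. So it defines an equivariant quadratic map $\Psi:V_n\to V_4$ over $k$.

For $p>0$, the coefficient $\alpha_i$ is nonzero in $k$ exactly when the $p$-adic valuation of $\binom{n+2}{i+2}$ is maximal among $0\le i\le n-2$. We find:

- In case (A), every $\alpha_i$ is nonzero, since no factorial is divisible by $p$.
- In case (B), $\alpha_i\ne0$ if and only if $i\ne m-1$. Indeed, for $0<j<2p$, the valuation of $\binom{2p}j$ is 1 if $j\neq p$, and 0 if $j=p$.
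- In case (C), $\alpha_i\ne0$ if and only if $i\not\equiv-1,-2\pmod p$. Indeed, by Kummer's theorem on carries, the valuation of $\binom{up^r+1}j$ is $r$ if $j\not\equiv0,1\pmod p$, and is smaller otherwise.

**2nd step: we write the equations of the slice.** Pass to the inner form $\mathrm{SO}(q)$. Decompose $V_n=V^0\oplus V^1\oplus V^2\oplus V^3$ under $K$, where $V^0$ is the fixed part, and write $f=f^0+f^1+f^2+f^3$.

The three off-diagonal coefficients $\omega_1,\omega_2,\omega_3$ of $\Psi(f)$ transform by the three nontrivial characters of $K$. Hence
$$\omega_i(f)=B_i(f^0,f^i)+C_i(f^j,f^l),\qquad\{i,j,l\}=\{1,2,3\},\tag{2}$$
with $B_i$ and $C_i$ bilinear. The $\mathfrak S_4$-slice $Y$ is defined by the conditions that $\omega_1=\omega_2=\omega_3=0$ and that $\Psi(f)$ is regular.

Let $Y'\subset Y$ be the open set where the three linear forms $B_i(\,\cdot\,,f^i)$ on $V^0$ are independent. On this set the equations $\omega_i=0$ are independent affine equations in $f^0$. So $Y'$ is open in a linear fibration over an open subset of $\mathbb P(V^1\oplus V^2\oplus V^3)$. By Lemmas 1.1, 1.2 and 1.5, *it suffices to prove that $Y'$ is nonempty*. From now on we may work over $\bar k$.

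**3rd step: we bound the ranks of $B_i$ and $C_i$.** The group $\mathfrak S_4$ permutes the $\omega_i$ up to sign, so the ranks $\beta=\operatorname{rk}B_i$ and $\gamma=\operatorname{rk}C_i$ do not depend on $i$.

After conjugation, $K$ is generated by $w$ and $s:(x,y)\mapsto(x,-y)$. The diagonal forms are then spanned by $x^4+y^4$ and $x^2y^2$, and we may take $\omega_3=Q-Q\circ w$. For $0\le i\le m$, put $\sigma_i=a_i+a_{n-i}$ and $\delta_i=a_i-a_{n-i}$, so that $\delta_m=0$. Using $\alpha_i=\alpha_{n-2-i}$, we get
$$\omega_3=\sum_{i=0}^{m-2}\alpha_i\,(\delta_i\sigma_{i+2}-\sigma_i\delta_{i+2})+\alpha_{m-1}\,\delta_{m-1}\sigma_{m-1}.\tag{3}$$
The coordinates $\sigma_i,\delta_i$ are eigenfunctions of $K$, and $s$ acts on them by $(-1)^{i+m}$. Thus $B_3$ is the sum of the terms with $i\equiv m\pmod2$, and $C_3$ is the sum of the others.

Join two coordinates by an edge when their product occurs in (3). The resulting graph is a disjoint union of paths, so a set of disjoint edges gives a nonzero minor of the same size. An index $i\le m-1$ with $\alpha_i\ne0$ provides two disjoint edges if $i\le m-3$, and one edge otherwise. Two such indices of the same parity which differ by at least 4 therefore give rank at least 3.

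The following table lists such a pair for each parity. In case (C), note that $n+1\ge3p$, so that $p+1\le m-1$ when $p\ge5$.

| Case | Even indices | Odd indices |
|---|---|---|
| (A), $n\ge12$ | $0,\ 4$ | $1,\ 5$ |
| (B), $p\ge11$ | $0,\ 4$ | $1,\ 5$ |
| (C), $p\ge5$ | $0,\ p+1$ | $1,\ p$ |
| (C), $p=3$, $n\ge26$ | $0,\ 6$ | $3,\ 9$ |

In all these cases $\beta\geq 3$ and $\gamma\ge3$. Two cases remain.

*The case $n=12$, $p=7$.* Here $\dim V^i=3$ for $i\neq 0$. Among $\alpha_0,\dots,\alpha_5$, only $\alpha_5$ vanishes. Formula (3) gives $\beta=3$ and $\gamma=2$.

*The case $n=8$, $p\ne2,7$.* Here $\dim V^0=3$, $\dim V^i=2$ for $i\neq0$, and $(\alpha_0,\alpha_1,\alpha_2,\alpha_3)=(56,-21,12,-10)$. Thus $C_3\ne0$, and
$$B_3=56\,\delta_0\sigma_2+\delta_2\,(12\sigma_4-56\sigma_0)$$
has rank 2. Its kernel in $V^0$ is spanned by $\kappa_3=3(x^8+y^8)+14x^4y^4$.

The substitution $(x,y)\mapsto(x+y,x-y)$ normalizes $K$ and exchanges $s$ and $w$. It therefore sends $\kappa_3$ to the kernel of $B_1$ or of $B_2$. The coefficient of $x^6y^2$ in $\kappa_3(x+y,x-y)$ is $112\ne0$, so this form is not proportional to $\kappa_3$. By symmetry, the three kernels $k\kappa_1,k\kappa_2,k\kappa_3$ are pairwise distinct.

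**4th step: we choose a starting point and two directions.** In every case there is an index $i\le m-4$ with $i\equiv m\pmod2$ and $\alpha_i\ne0$. On $V^0$ we have $a_{n-j}=(-1)^ma_j$, so the monomial $a_ia_{i+2}$ has coefficient $\pm2\alpha_i$ in the restriction of $Q$ to $V^0$.

The set $\Psi(V^0)$ consists of diagonal forms, and we have just seen that it is not contained in the line $k\cdot x^2y^2$. This is one of the three lines of non-regular diagonal forms, which $\mathfrak S_4$ permutes transitively. Hence $\Psi(v)$ is regular for general $v\in V^0$.

Fix a general $v$, and let $P_i\subset V^i$ be the hyperplane $B_i(v,\,\cdot\,)=0$. We claim that general $v_2\in P_2$ and $v_3\in P_3$ satisfy:

(a) $C_1(v_2,v_3)\ne0$;

(b) the linear forms $B_2(\,\cdot\,,v_2)$ and $B_3(\,\cdot\,,v_3)$ are independent.

If $\gamma\ge3$, then (a) holds, because restriction to two hyperplanes lowers the rank by at most 2. If $\beta\ge3$, then (b) holds, because each of the two forms ranges over a space of dimension $\beta-1\ge2$.

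For $(n,p)=(12,7)$, only (a) remains. Since $\beta=\dim V^i$, each $P_i$ is a general hyperplane. So $P_2$ and $P_3$ are complementary to the two kernels of $C_1$, and $C_1$ has rank 2 on $P_2\times P_3$.

For $n=8$, the map $v\mapsto(P_2,P_3)$ is given by the projections of the plane $\mathbb P(V^0)$ from the distinct points $[\kappa_2]$ and $[\kappa_3]$. It dominates $\mathbb P(V^2)\times\mathbb P(V^3)$, which gives (a). The kernel of $B_i(\,\cdot\,,v_i)$ is the plane spanned by $v$ and $\kappa_i$, which gives (b).

**5th step: we deform $v$ to a point of $Y'$.** Choose $u_i\in V^i$ with $B_i(v,u_i)=1$. Over $\bar k[\![\varepsilon]\!]$, consider
$$f=v+\varepsilon^2t_1u_1+\varepsilon(v_2+t_2u_2)+\varepsilon(v_3+t_3u_3),$$
with unknowns $t_1,t_2,t_3$. By (2),
$$\varepsilon^{-2}\omega_1=t_1+C_1(v_2+t_2u_2,\,v_3+t_3u_3),\qquad\varepsilon^{-1}\omega_2\equiv t_2,\qquad\varepsilon^{-1}\omega_3\equiv t_3\pmod{\varepsilon}.$$
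Modulo $\varepsilon$ this system has the solution $t_1=-C_1(v_2,v_3)\ne0$, $t_2=t_3=0$, with invertible Jacobian. By Hensel's lemma it lifts to a solution of $\omega_1=\omega_2=\omega_3=0$.

The quartic $\Psi(f)$ reduces to $\Psi(v)$, so it is regular. After division by powers of $\varepsilon$, the three forms $B_i(\,\cdot\,,f^i)$ reduce to
$$t_1B_1(\,\cdot\,,u_1),\qquad B_2(\,\cdot\,,v_2),\qquad B_3(\,\cdot\,,v_3).$$
The last two are independent and vanish at $v$, while the first does not vanish at $v$. So all three are independent, and $f$ is a point of $Y'$ over $\bar k(\!(\varepsilon)\!)$. $\square$

## 5. The moduli space in characteristic 2

**Theorem 5.1.** *If $p=2$ and $g\ge3$, then $H_g$ is rational.*

**Proof.** Put $d=g+1$.

**1st step: $H_g$ is birational to the quotient of a vector bundle.** Étale locally on the base, a family of hyperelliptic curves is a finite flat double cover of $\mathbb P^1$ (see [LK]). It therefore has an equation
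$$z^2+hz=f,\qquad h\in V_d,\quad f\in V_{2d},$$
unique up to linear substitutions in $x,y$ and changes $z\mapsto\lambda z+u$ with $u\in V_d$. The function field of $H_g$ is the field of functions of $(h,f)$ that are invariant under these operations.

We may assume that the divisor $R$ of $h$ is reduced. Up to scaling of $z$, the pair $(h,f)$ amounts to $R$ together with the function $\rho=f/h^2\in H^0(\mathcal O(2R))$. The translations of $z$ act by $\rho\mapsto\rho+\eta^2+\eta$, with $\eta\in H^0(\mathcal O(R))$.

At a point of $R$ with local parameter $t$, write $\rho=c_2t^{-2}+c_1t^{-1}+\cdots$. In characteristic 2, the element $(c_2+c_1^2)\,\partial_t^{\otimes2}$ of the square of the tangent line does not depend on $t$. We obtain a homomorphism of additive group schemes
$$H^0(\mathcal O(2R))\longrightarrow\mathcal E_R:=H^0\big(R,\ T_{\mathbb P^1}^{\otimes2}|_R\big).$$
It is smooth and surjective, since its differential records the coefficients $c_2$.

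Its kernel contains the functions $\eta^2+\eta$. Conversely, if $\rho$ is a geometric point of the kernel, choose $\eta$ with polar parts $c_1t^{-1}$. Then $\rho+\eta^2+\eta$ is a constant, which can be absorbed into $\eta$. As the kernel is smooth, it equals the image of $\eta\mapsto\eta^2+\eta$.

The spaces $\mathcal E_R$ form a $G$-linearized vector bundle $\mathcal E$ of rank $d$ over an open subset of $\mathbb P(V_d)$, and we have shown that $H_g\sim\mathcal E/G$.

**2nd step: the case $g\ge4$.** Here $d\geq5$. The group $\mathfrak S_d$ acts faithfully on the moduli space $M_{0,d}$ of $d$ ordered points on a line: otherwise the kernel would contain the 3-cycles, and these change cross-ratios. So $G$ acts generically freely on $\mathbb P(V_d)$. Lemma 1.3 and Proposition 1.4 show that $\mathcal E/G$ is rational.

**3rd step: the case $g=3$.** Ordering the points of $R$ gives $\mathcal E/G\sim(L_1\oplus\dots\oplus L_4)/\mathfrak S_4$, where $L_i$ is the square of the $i$-th tangent line bundle on $M_{0,4}$.

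The stabilizer $\mathfrak S_3$ of the index 1 acts faithfully on $M_{0,4}$. By Hilbert's Theorem 90, $L_1$ has a nonzero $\mathfrak S_3$-invariant rational section. Its translates give an equivariant birational map from $\bigoplus L_i$ to $M_{0,4}\times\mathbb A^4$, with the permutation action on $\mathbb A^4$.

Finally, $M_{0,4}$ is open in the projective line of a two-dimensional representation of $\mathfrak S_4$, by means of the three bracket products $[12][34]$, $[13][42]$, $[14][23]$, whose sum is zero. Lemma 1.1, applied to the projection onto $\mathbb A^4$, gives
$$H_3\sim\mathbb A^4/\mathfrak S_4\times\mathbb A^1\simeq\mathbb A^5.\qquad\square$$
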